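# Kendall's coupling conjecture for iterated integrals holds only in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall conjectured in 2007 that Brownian motion in $\mathbb R^d$ can be coupled co-adaptively together with any finite set of its iterated path and time integrals. We prove the conjecture for $d=1$ and disprove it for every $d\ge2$. In the critical case $d=2$, the obstruction is a family of conformal martingales built from Legendre polynomials on the chord joining the two particles.

## 1. Introduction

Two $d$-dimensional Brownian motions $B,W$ are *co-adapted* if both are Brownian motions for one filtration. Put $B^0_t=t$ and consider the iterated integrals
$$\int_{0<t_1<\dots<t_k<t}\circ dB^{i_1}_{t_1}\cdots\circ dB^{i_k}_{t_k},\qquad i_j\in\{0,\dots,d\}.$$
Give the index $0$ weight two and the other indices weight one. The integrals of total weight at most $s$ form the truncated signature $S(B)_t$, which takes values in a nilpotent group $G$. Initial values $g,g'\in G$ are *compatible* if they have the same time coordinate.

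**Conjecture (Kendall [7]).** For all $d$ and $s$ and all compatible $g,g'$, there is a co-adapted pair for which $gS(B)$ and $g'S(W)$ meet in finite time almost surely.

### Previous results

Successful co-adapted couplings were constructed by:

- Ben Arous, Cranston and Kendall [4], for scalar Brownian motion with its time integral, and for planar Brownian motion with its Lévy area;
- Kendall and Price [8], for scalar Brownian motion with finitely many iterated time integrals;
- Kendall [7], for all Lévy areas in any dimension.

Banerjee and Kendall [3] state such a coupling for polynomial line integrals of planar Brownian motion; we return to this below. The couplings on step-two groups in [1, 2, 5] are not co-adapted. We know of no previous counterexample to the conjecture.

### New results

Call a diffusion driven by Brownian motion *uncouplable* if, for every co-adapted pair and any two distinct initial states, the two copies almost surely never meet.

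**Theorem 1.** Identify $\mathbb R^2$ with $\mathbb C$. For all sufficiently large $n$, the diffusion
$$\Big(B,\ \Big(\int \bar B\,B^m\circ dB\Big)_{0\le m\le n}\Big)$$
is uncouplable.

**Theorem 2.** For $d\ge3$, the diffusion $\big(B,\int B\,dt,\int BB^{\mathsf T}dt\big)$ is uncouplable.

**Theorem 3.** For $d\ge30$, Brownian motion on the free nilpotent group of rank $d$ and step three is uncouplable.

**Theorem 4.** For $d=1$ the conjecture holds for every $s$. The coupling time can be chosen to have a finite moment of some positive order.

The diffusions in Theorems 1–3 are functions of a truncated signature. Distinct initial states arise, for example, from a constant path and a circle traversed in the same time, and these are compatible. Theorem 1 also applies to the first two coordinates when $d>2$. Hence **Kendall's conjecture holds if and only if $d=1$.** Theorem 3 shows that his result for step two does not extend to step three. We have not optimised $n$ or the constant $30$.

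**A conflict with the literature.** Theorem 2 of [3] (arXiv numbering) asserts that planar Brownian motion can be coupled together with all its polynomial line integrals up to any given degree. Our Theorem 1 contradicts that assertion in large degree. It does not conflict with the couplings of a single monomial integral in [3]. We have not located the step of [3] that fails. Theorems 2 and 3 each disprove the conjecture independently of this issue.

### Method

Habermann [6] represents Brownian motion conditioned on vanishing iterated time integrals by subtracting its first shifted Legendre modes. By orthogonality, the remainder is invisible to those integrals.

We make the same subtraction in space, along the chord from $W_t$ to $B_t$. This produces moments of the area between the two paths that are unaffected by the area swept by the chord. They are conformal martingales under every rotation coupling (Lemma 5), so rotations cannot drive them to zero. The rest of the proof of Theorem 1 shows that reflections cannot do so either.

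Logarithmic submartingales were already used in [7, §4], to rule out a restricted class of couplings.

## 2. Preliminaries

For a co-adapted pair, $d\langle W^i,B^j\rangle=J_{ij}\,dt$, where $J$ is predictable and has operator norm at most one [7, §2]. Throughout, $x=W-B$.

For a smooth function $F$ of the state, let $LF$ be its Itô drift and $\Gamma F$ its rate of quadratic variation. Both are affine in $J$, and every contraction is a convex combination of orthogonal matrices. So **to prove $LF\ge0$ it suffices to treat orthogonal $J$**, and then we may compute as if $dW=J\,dB$.

We use three standard facts.

**(F1)** A continuous local submartingale on a stochastic interval almost surely does not tend to $-\infty$. Indeed, it dominates a time-changed Brownian motion.

**(F2)** A maximum of finitely many Itô processes is a local submartingale if each has nonnegative drift whenever it attains the maximum. This follows from Tanaka's formula.

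**(F3)** If $d\xi=N\,dB+b\,dt$ and $\eta\ge0$, then, where $|\xi|^2+\eta>0$, Itô's formula gives
$$L\log(|\xi|^2+\eta)\ge\frac{\|N\|_{\rm HS}^2-2\|N\|_{\rm op}^2-2|\xi||b|}{|\xi|^2+\eta}.$$

## 3. Proof of Theorem 2

Let $k$ and $R$ be the differences between the second and third components of the two copies. Thus $dk=x\,dt$ and $dR=(WW^{\mathsf T}-BB^{\mathsf T})\,dt$. Set
$$D=kW^{\mathsf T}+Bk^{\mathsf T}-R.$$
This matrix vanishes when the copies meet. Since $xW^{\mathsf T}+Bx^{\mathsf T}=WW^{\mathsf T}-BB^{\mathsf T}$,
$$dD=k\,dW^{\mathsf T}+dB\,k^{\mathsf T}.$$

For orthogonal $J$, the noise map is $Nv=k(Jv)^{\mathsf T}+vk^{\mathsf T}$. With $l=J^{\mathsf T}k$,
$$N^*N=2|k|^2I+kl^{\mathsf T}+lk^{\mathsf T}.$$
Its trace is $2d|k|^2+2k\cdot l$ and its largest eigenvalue is $3|k|^2+k\cdot l$. By (F3),
$$L\log|D|^2\ge 2(d-3)\frac{|k|^2}{|D|^2}\ge0 .$$
Applying (F1) from each rational time, we see that $D$ never returns to zero once it is nonzero.

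Finally, suppose the initial states are distinct but $D_0=0$. Then $(x_0,k_0)\ne0$, so $k_t\neq0$ for small $t>0$. The total quadratic variation rate of $D$ is at least $2(d-1)|k|^2$, so $D$ leaves zero immediately. ∎

## 4. Proof of Theorem 1

In complex notation, $(dW)^2=0$ and $dW\,d\bar W=2\,dt$. An orthogonal $J$ is of one of two kinds:

- a *rotation*, for which $dB=e^{i\alpha}dW$;
- a *reflection*, for which $x$ moves along a line with variance rate $4$.

### 4.1 Legendre polynomials on the chord

Let $\gamma_u=W-ux$, $0\le u\le1$, be the chord from $W$ to $B$. Let $I_m(W)$ and $I_m(B)$ be the integrals in Theorem 1, including their initial values. Define a linear functional $\Lambda=\Lambda_t$ on complex polynomials of degree at most $n$ by
$$\Lambda(w^m)=I_m(W)-I_m(B)-x\int_0^1\bar\gamma_u\gamma_u^m\,du. \tag{1}$$
Put $\mu_m=\Lambda\big((W-\cdot)^m\big)$ and $z=(x,\mu_0,\dots,\mu_n)$. The two copies agree exactly when $z=0$.

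For a polynomial $\varphi$ and smooth paths,
$$\partial_u\big(\bar\gamma\varphi(\gamma)\,\partial_t\gamma\big)-\partial_t\big(\bar\gamma\varphi(\gamma)\,\partial_u\gamma\big)=\varphi(\gamma)\,(x\,\partial_t\bar\gamma-\bar x\,\partial_t\gamma).$$
The same identity holds in Stratonovich calculus. Integrating it in $u$ gives
$$d\Lambda(\varphi)=\int_0^1\varphi(\gamma_u)\,\omega_u\,du,\qquad \omega_u=\bar x\circ d\gamma_u-x\circ d\bar\gamma_u,$$
where products with $\omega_u$ are Stratonovich. Hence
$$d\mu_m=m\mu_{m-1}\circ dW+x^m\int_0^1u^m\,\omega_u\,du. \tag{2}$$
This system involves only the increments of $B$ and $W$. It respects rotations of the plane. It also respects Brownian scaling, with $x$ of degree $1$ and $\mu_m$ of degree $m+2$.

Let $Q_j$ be the shifted Legendre polynomials on $[0,1]$. For $m\ge4$ put
$$f_m(u)=u^m-\sum_{j=0}^1(2j+1)\langle u^m,Q_j\rangle\,Q_j(u)-c_mQ_3(u),$$
where $c_m=\frac12-3\langle u^m,Q_1\rangle$. Orthogonality and the values $Q_j(1)=1$, $Q_j(0)=(-1)^j$ give
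$$\int_0^1f_m\,du=\int_0^1uf_m\,du=0,\qquad f_m(0)=f_m(1). \tag{3}$$
Write $f_m=\sum_if_{m,i}u^i$. The coefficients are bounded by an absolute constant. Define
$$M_m=\sum_i f_{m,i}\,x^{m-i}\mu_i=\mu_m+\sum_{i=0}^3f_{m,i}\,x^{m-i}\mu_i. \tag{4}$$

**Lemma 5.** Under a rotation, $M_m$ has zero drift and $(dM_m)^2=0$. In particular, $L\log|M_m|=0$ where $M_m\ne0$.

*Proof.* The area terms in (2) contribute $x^m\int_0^1 f_m(u)\omega_u\,du$ to $dM_m$. This vanishes by (3), because $\omega_u$ is affine in $u$. Therefore
$$dM_m=\sum_if_{m,i}\big[i\,x^{m-i}\mu_{i-1}\circ dW+(m-i)\,x^{m-i-1}\mu_i\circ dx\big].$$
Under a rotation, $dx$ is a complex multiple of $dW$, so $(dM_m)^2=0$.

Only the terms $-x\,d\bar\gamma_u$ in (2) contribute to the Itô correction. That correction equals
$$-\frac{x^m}2\int_0^1\big[f_m'(u)\,d\gamma_u+mf_m(u)\,dx\big]\,d\bar\gamma_u\,du .$$
The second term vanishes because $d\bar\gamma_u$ is affine in $u$. For the first,
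$$d\gamma_u\,d\bar\gamma_u=2\big(1-|1-e^{i\alpha}|^2u(1-u)\big)\,dt.$$
By (3) and integration by parts, $\int_0^1 f_m'\,du=\int_0^1 f_m'\,u(1-u)\,du=0$. ∎

### 4.2 A gauge

For a small $\varepsilon>0$, set
$$(H_0,\dots,H_4)=(\varepsilon^{-11},\varepsilon^{-16},\varepsilon^{-20},\varepsilon^{-23},\varepsilon^{-25}),\qquad K_m=m^2\varepsilon^{-24}.$$
Put $\psi_i=\mu_i/H_i$ for $0\le i\le4$. Define $\ell_*$, and $\ell_m$ for $4\le m\le n$, by
$$\sum_{i=0}^4|\psi_i|^2e^{-2(i+2)\ell_*}=1,\qquad \ell_m=\frac1{m+2}\log\frac{|M_m|}{K_m}.$$
We take $\ell_*=-\infty$ if $\psi=0$. Each of these functions is smooth where it is finite. Let
$$V=\max\big(\log|x|,\ \ell_*,\ \ell_4,\dots,\ell_n\big).$$
Then $e^V$ is continuous, is homogeneous of degree one, and vanishes only at $z=0$.

**Lemma 6.** There is an absolute $\varepsilon>0$ such that the following hold for all $n\ge4$.

(a) $|\mu_m|\le K_{m+1}e^{(m+2)V}$ for $0\le m\le n$.

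(b) Let $\ell\in\{\ell_*,\ell_4,\dots,\ell_n\}$, and consider a point where $\ell=V=0$. There $\Gamma\ell\le1$. Moreover, $L\ell\ge0$ under a rotation and $L\ell\ge-10^{-4}$ under a reflection.

*Proof.* All implied constants are independent of $m$, $n$ and $\varepsilon$. By scaling, assume $V=0$. Then $|x|\le1$, $|\mu_i|\le H_3$ for $i\le3$, and $|M_m|\le K_m$. By (4), $|\mu_m|\le K_m+O(H_3)\le K_{m+1}$ for $m\ge4$. This proves (a).

Write $\mathcal E(r)$ for an Itô differential whose drift and diffusion coefficients are $O(r)$. Since $(dW)^2=0$ and $|x|\le1$, equation (2) gives
$$d\mu_m=m\mu_{m-1}\,dW+\mathcal E(m+1). \tag{5}$$

*The case $\ell=\ell_m$.* By (4) and (5), $dM_m=m\mu_{m-1}dW+\mathcal E(m^2H_3)$. Since $|M_m|=K_m$, part (a) yields
$$dM_m/M_m=\kappa\,dW+\mathcal E(\varepsilon),\qquad|\kappa|\le m.$$
Hence $\sqrt{\Gamma\ell_m}\le(m+O(\varepsilon))/(m+2)\le1$. Also $(dM_m/M_m)^2=O(m\varepsilon)\,dt$, so $L\ell_m=O(\varepsilon)$. Under a rotation, $L\ell_m=0$ by Lemma 5.

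*The case $\ell=\ell_*$.* Here $\sum|\psi_i|^2=1$, and $|\psi_4|\le25\varepsilon$ by (a). By (5),
$$d\psi_i=a_i\,dW+\mathcal E(\varepsilon^{11}),\qquad a_0=0,\quad a_i=i\,\varepsilon^{6-i}\psi_{i-1}.$$
Thus $\varepsilon^{10}/2\le|a|^2\le16\varepsilon^4$. Furthermore $|\psi_ia_i|\le\varepsilon|a_{i+1}|$ for $i\le3$, and $|\psi_4a_4|\le25\varepsilon|a|$. It follows that
$$\sum_iL|\psi_i|^2=(2+O(\varepsilon))|a|^2,\qquad \Gamma|\psi_i|^2=O(\varepsilon^2|a|^2).$$

Now $\ell_*$ is a fixed smooth function of $(|\psi_i|^2)_{i\le4}$. On the unit simplex, its first partial derivatives share a common value in $[\frac1{12},\frac14]$, and its second derivatives are bounded. So $L\ell_*\ge(\frac16-O(\varepsilon))|a|^2\ge0$ and $\Gamma\ell_*\le1$. ∎

Fix this $\varepsilon$. For $z\neq0$ define
$$q=|x|e^{-V}\in[0,1],\qquad\Phi(q)=10^{-4}(q^2+400q^8),\qquad U=V+\Phi(q).$$
On $[0,1]$ we have $0\le q\Phi'(q)\le\frac12$.

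**Lemma 7.** $U(z_t)$ is a local submartingale while $z_t\ne0$ and $q_t<1$.

*Proof.* The map $\ell\mapsto \ell+\Phi(|x|e^{-\ell})$ is increasing where $|x|e^{-\ell}\le1$. So near any such state, $U$ is a maximum of finitely many smooth functions
$$U_\ell=\ell+\Phi(|x|e^{-\ell}),\qquad \ell\in\{\ell_*,\ell_4,\dots,\ell_n\}.$$
By (F2) and scaling, it suffices to show $LU_\ell\ge0$ where $\ell=V=0$.

At such a point with $x\ne0$,
$$LU_\ell=(1-q\Phi'(q))\,L\ell+10^{-4}(E_2+400E_8),$$
where
$$E_\beta=\beta q^\beta\Big[L\log|x|+\frac\beta2\,\Gamma(\log|x|-\ell)\Big].$$
Under a rotation, $L\log|x|=0$, and every term is nonnegative.

Under a reflection, let $c\in[0,1]$ be the cosine of the angle between $x$ and its line of motion. Then $L\log|x|=(2-4c^2)/q^2$ and $\Gamma\log|x|=4c^2/q^2$. Since $\Gamma\ell\le1$,
$$E_\beta\ge\beta q^{\beta-2}\Big[2-4c^2+\frac\beta2(2c-q)_+^2\Big].$$
We have $(2c-q)_+^2\ge4c^2-4q$ and $2-4c^2+4(2c-1)_+^2\ge\frac23$. Therefore
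$$E_2+400E_8\ge4-8q+\tfrac{6400}3q^6\ge1 .$$
For the last inequality, consider $q\le\frac38$ and $q\ge\frac38$ separately. Lemma 6(b) now gives $LU_\ell\ge0$.

At $x=0$ we have $LU_\ell=L\ell+10^{-4}L|x|^2$. This is nonnegative too, since $L|x|^2=4$ under a reflection. ∎

### 4.3 The region $q=1$

Here $V=\log|x|$, whose drift can be negative, at a cost $O(T)$ over a time $T$. We show that the high moments retain the starting point of $B$, and that this yields a gain of order $\sqrt T$.

**Lemma 8.** Let $B_0=0$, $T>0$ and $y\in\mathbb C\setminus\{0\}$. Put
$$A_n(y)=\int_0^T\bar B\,(1-B/y)^n\circ dB.$$
Then $\sup_{c\in\mathbb C}\mathbb P(|A_n(y)-c|\le n^{-5})\to0$ as $n\to\infty$.

*Proof.* Let $h=n^{-4}$ and $\beta_r=n^2B_{hr}$, a standard Brownian motion. The contribution of $[0,h]$ to $n^4A_n(y)$ is
$$\int_0^1\bar\beta\,\Big(1-\frac{\beta}{n^2y}\Big)^n\circ d\beta=\int_0^1\bar\beta\circ d\beta+o_{\mathbb P}(1).$$
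The remaining contribution is measurable with respect to $(B_t)_{t\ge h}$. Given that process, $\beta$ is a Brownian bridge on $[0,1]$.

Let $\mathcal A=\operatorname{Im}\int_0^1\bar\beta\circ d\beta$. By Lévy's area formula [9], $|\mathbb E[e^{i\lambda\mathcal A}\mid\beta_1]|\le\lambda/\sinh\lambda$. So $\mathcal A$ has a conditional density bounded by an absolute constant. For every $\delta>0$, the supremum in the lemma is therefore at most $o(1)+O(\delta+n^{-1})$. ∎

Fix $T=10^{-8}$.

**Lemma 9.** For all sufficiently large $n$, the following holds for every co-adapted pair and every initial state with $q_0=1$. Let $\sigma$ be the first time at which one of these occurs:

- the time $T|x_0|^2$ has elapsed;
- $B$ or $W$ is at distance $|x_0|/4$ from its starting point;
- $U=U_0+1$.

Then $|U_\sigma-U_0|\le1$ and $\mathbb E\,U_\sigma\ge U_0$.

*Proof.* By the symmetries of (2), assume $B_0=0$ and $W_0=1$. Then $V_0=0$. Since $\Phi(q)\ge\Phi(1)+\frac12\log q$,
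$$\Delta:=U_\sigma-U_0-\log|x_\sigma|\ \ge\ \tfrac12\big(V_\sigma-\log|x_\sigma|\big)\ \ge\ 0 .$$
Up to time $\sigma$ we have $\frac12\le|x|\le\frac32$. This gives $|U_\sigma-U_0|\le1$. It also gives $L\log|x|\ge-8$, so $\mathbb E\log|x_\sigma|\ge-8T$. It remains to prove that $\mathbb E\Delta\ge8T$.

Let $\Omega_0$ be the event that $\operatorname{Re}B_T\ge\sqrt T$ and that both particles stay within $10\sqrt T$ of their starting points on $[0,T]$. By Doob's inequality, $\mathbb P(\Omega_0)\ge0.15-0.04>0.1$. On $\Omega_0$,
$$|W_T|^2-|x_T|^2\ge2\operatorname{Re}(\bar x_TB_T)\ge2\sqrt T-400T,$$
and so
$$|W_T|\ge|x_T|+\tfrac34\sqrt T. \tag{6}$$

Put $\eta=\sqrt T/20$ and $\rho=e^{V_T}$. We claim that
$$\mathbb P\big(\Omega_0\cap\{\rho<|W_T|-5\eta\}\big)\to0\qquad(n\to\infty), \tag{7}$$
uniformly in the initial state and the coupling.

Fix a finite $\eta$-net of the disc $|y-1|\le\frac1{10}$. On the event in (7), some net point $y$ satisfies $|y-W_T|\le\eta$. For that point,
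$$\rho+\eta\le|y|-3\eta\le(1-2\eta)|y|.$$
Let $\varphi(w)=(1-w/y)^n$. Expanding $\varphi$ about $W_T$ and using Lemma 6(a),
$$|\Lambda_T(\varphi)|\le|y|^{-n}\sum_{m=0}^n\binom nm\eta^{n-m}|\mu_m|\le 2K_{n+1}(1-2\eta)^n .$$

On the other hand, (1) gives
$$\Lambda_T(\varphi)=c_y+\int_0^T\bar W\varphi(W)\circ dW-A_n(y)-x_T\int_0^1\bar\gamma_u\varphi(\gamma_u)\,du,$$
where $c_y$ is determined by the initial state. At time $T$ we have $|y-\gamma_u|\le\eta+|x_T|\le\eta+\rho$. So the chord term is $O((1-2\eta)^n)$.

While $|W-1|\le\frac1{10}$, we have $|\varphi(W)|\le4^{-n}$. The $W$-integral equals $\int\bar W\varphi(W)\,dW+\int\varphi(W)\,dt$. Stopped on leaving that disc, it therefore has $L^1$ norm $O(4^{-n})$. Hence on $\Omega_0$ it is at most $2^{-n}$ in modulus, except with probability $O(2^{-n})$.

Outside these exceptional events, and for large $n$, the event in (7) forces $|A_n(y)-c_y|\le n^{-5}$ for some net point $y$. The variable $A_n(y)$ involves only $B$, so its law does not depend on the coupling. Lemma 8 and a union bound prove (7).

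Take $n$ so large that the probability in (7) is at most $0.05$. Then with probability at least $0.05$, the event $\Omega_0$ holds and, by (6), $\rho\ge|x_T|+\frac12\sqrt T$. On this event there are two cases.

- If $\sigma<T$, then $U_\sigma=U_0+1$, so $\Delta\ge1-\log\frac32>\frac12$.
- If $\sigma=T$, then $\Delta\ge\frac12\log(1+\sqrt T/3)\ge\sqrt T/8$.

Thus $\mathbb E\Delta\ge\sqrt T/160\ge8T$. ∎

### 4.4 Conclusion

Let $z_0\ne0$ and $\tau=\inf\{t:z_t=0\}$. Define stopping times $0=\sigma_0<\sigma_1<\cdots$ as follows.

- If $q_{\sigma_k}=1$, obtain $\sigma_{k+1}$ by the rule of Lemma 9, started at $\sigma_k$.
- Otherwise, wait until $q=1$, or $|U-U_{\sigma_k}|=1$, or one unit of time has passed.

During each step $U$ stays within $1$ of its starting value, so $\sigma_k<\tau$. By Lemmas 7 and 9, applied conditionally, $(U_{\sigma_k})$ is a submartingale with bounded increments. Hence it almost surely does not tend to $-\infty$.

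Suppose that $\sigma_k\uparrow\sigma_\infty<\tau$. By continuity, all late steps of the second kind end with $q=1$. So infinitely many steps are of the first kind, and $x_{\sigma_\infty}\ne0$. But then, again by continuity, a late step of the first kind cannot end by any of its three rules. This is a contradiction.

Therefore, on $\{\tau<\infty\}$, we have $\sigma_k\uparrow\tau$ and $U_{\sigma_k}\to-\infty$. So $\mathbb P(\tau<\infty)=0$. ∎

## 5. Proof of Theorem 3

Let $X,Y$ be the two copies, viewed in the tensor algebra of $\mathbb R^d$ truncated at level three. Write
$$Z=X^{-1}Y=1+x+Z_2+Z_3.$$
The symmetric part of $Z_2$ is $\Sigma=xx^{\mathsf T}/2$. Let $A$ be its antisymmetric part. From $dZ=Z\circ dW-\circ dB\,Z$ we obtain
$$dZ=Z\,dW-dB\,Z+\Big(\tfrac12\sum_i[[Z,e_i],e_i]+\sum_{i,j}(\delta_{ij}-J_{ij})\,e_jZe_i\Big)dt. \tag{8}$$

For $v\in\mathbb R^d$ put $t_v=\sum_i[[v,e_i],e_i]$, so that $|t_v|^2=6(d-1)|v|^2$. Let $\Pi$ be the orthogonal projection onto the complement of all the $t_v$. Set $\xi_2=Z_2$ and $\xi_3=\Pi Z_3$.

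Take $J$ orthogonal and put $\delta=\|I-J\|_{\rm HS}$. By (8), the drifts of $\xi_2$ and $\xi_3$ have norms at most $\delta$ and $\delta|x|$ respectively.

**Noise.** The noise maps of $Z_2$ and $Z_3$ are $Nb=F\otimes Jb-b\otimes F$, with $F=x$ and $F=Z_2$ respectively. Clearly $\|N\|_{\rm op}\le2|F|$. The sum $\sum_i\langle F\otimes Je_i,e_i\otimes F\rangle$ equals $x^{\mathsf T}Jx$ or $\operatorname{tr}(Z_2^2J)$, and is at most $|F|^2$. So $\|N\|_{\rm HS}^2\ge2(d-1)|F|^2$.

For $F=Z_2$, direct computation gives
$$\langle Nb,t_v\rangle=v\cdot(P_+J-P_-)b,\qquad P_\pm=(\operatorname{tr}\Sigma)I-\Sigma\pm3A.$$
Since $\Sigma$ has rank at most one,
$$\|P_\pm\|_{\rm HS}^2=(d-1)|\Sigma|^2+9|A|^2\le(d-1)|F|^2.$$
Applying $\Pi$ therefore lowers $\|N\|^2_{\rm HS}$ by at most $\frac23|F|^2$. Thus the noise maps of $\xi_2$ and $\xi_3$ both satisfy
$$\|N\|_{\rm HS}^2-2\|N\|_{\rm op}^2\ge(2d-11)|F|^2\ge48|F|^2. \tag{9}$$

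**A submartingale.** For $\eta>0$ let
$$p=(|\xi_3|^2+\eta)^{2/3},\qquad y=\tfrac12\log(p+|\xi_2|^2),\qquad U_\eta=y+\tfrac14|x|^2e^{-y}.$$
To check that $LU_\eta\ge0$, we may rescale the state and $\eta$ so that $y=0$. Then $|x|^2\le2|\xi_2|\le2$.

Put $r^2=p^{-1/2}|\xi_2|^2+|x|^2$. By convexity of $(a,b)\mapsto\log(e^a+e^b)$, together with (F3) and (9),
$$Ly\ge16p^{-1/2}|\xi_2|^2+24|x|^2-\delta\big(\tfrac23|x|+|\xi_2|\big)\ge16r^2-\tfrac54\delta r.$$
At $\xi_2=0$ this holds by continuity. By Cauchy–Schwarz,
$$\sqrt{\Gamma y}\le\tfrac43p^{1/4}|\xi_2|+2\sqrt{1-p}\,|x|\le2r.$$
Since $L|x|^2=\delta^2$ and $\Gamma|x|^2\le4|x|^2\delta^2$, we obtain
$$LU_\eta\ge8r^2-\big(\tfrac54+\sqrt2\big)\delta r+\tfrac14\delta^2\ge0 .$$

As $\eta\downarrow0$, $U_\eta$ converges locally uniformly on $\{(\xi_2,\xi_3)\ne0\}$. The limit is a local submartingale there, and it tends to $-\infty$ as $(\xi_2,\xi_3)\to0$. By (F1), $(\xi_2,\xi_3)$ never returns to zero once it is nonzero.

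While $(\xi_2,\xi_3)$ remains zero, $Z$ is constant by (8). So $Z$ never reaches $1$ from $Z_0\ne1$. ∎

## 6. Proof of Theorem 4

We use induction and rescaled rounds of reflection and synchronous coupling, in the spirit of [3, 8].

**Setting.** The Lie algebra of $G$ is generated by $e_0$ and $e_1$, of weights two and one. Let $\mathfrak h=\bigoplus_{j\le s}\mathfrak h_j$ be the ideal of elements with no $e_0$-component, graded by weight. Then $\mathfrak h_1=\mathbb Re_1$ and $\mathfrak h_2=0$. The top layer $\mathfrak h_s$ is central, and for $s\ge3$,
$$\mathfrak h_s=[\mathfrak h_{s-2},e_0]+[\mathfrak h_{s-1},e_1]. \tag{10}$$

We must bring $Z_t=S(B)_t^{-1}g^{-1}g'S(W)_t\in\exp\mathfrak h$ to the identity. Put $\|\exp\sum_j y_j\|=\max_j|y_j|^{1/j}$, where $y_j$ has weight $j$. This gauge satisfies the triangle inequality up to a constant.

Write $\xi=O_*(r)$ if $\mathbb E|\xi|^a\le Cr^a$ for some $a,C>0$ depending only on $s$. Such bounds pass to sums, products and positive powers. They also compose when applied conditionally at successive stopping times.

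If $\tau=O_*(r^2)$, then $\|S(B)_\tau\|$ and $\|S(W)_\tau\|$ are $O_*(r)$. Indeed, by scaling,
$$\mathbb P(\|S(B)_\tau\|>\lambda r)\le\mathbb P(\tau>\lambda r^2)+\mathbb P\Big(\sup_{t\le1}\|S(B)_t\|>\sqrt\lambda\Big).$$

We prove the following by induction on $s$.

> $(\mathrm H_s)$ There is a strategy $dW=\pm dB$, with predictable sign depending measurably on $Z_0$, that brings $Z$ to $1$ in time $O_*(\|Z_0\|^2)$.

For $s\le2$, reflection suffices. Let $s\ge3$. We have two basic moves.

**Steering to $v\in\mathfrak h_j$, where $j<s$.** Suppose $Z=e^cz$ with $c\in\mathfrak h_s$, and put $r=\|z\|+|v|^{1/j}$. Modulo weights greater than $j$, the element $e^v$ is central. Run the strategy $(\mathrm H_j)$ for $e^{-v}z$. In time $O_*(r^2)$ we reach $e^cz'$, where $z'\equiv e^v$ modulo weights greater than $j$ and $\|z'\|=O_*(r)$.

**Synchronous coupling.** This conjugates $Z$ by the signature increment. Suppose $y=\log Z$ has only components of weight at least $s-2$. After time $t$ with Brownian increment $b$, it becomes
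$$y+b[y,e_1]+t[y,e_0]+\tfrac12b^2[[y,e_1],e_1]. \tag{11}$$

**One round.** Suppose $Z=e^c$ with $c\in\mathfrak h_s$ and $|c|=1$. By (10), choose $u\in\mathfrak h_{s-2}$, linear in $c$, such that $c+[u,e_0]\in[\mathfrak h_{s-1},e_1]$. For $0<\varepsilon<1$, proceed as follows.

1. Steer to $\varepsilon u\in\mathfrak h_{s-2}$. Now $\log Z=c+\varepsilon u+O_*(\varepsilon)$, with the error in $\mathfrak h_{s-1}\oplus\mathfrak h_s$.
2. Couple synchronously for time $1/\varepsilon$. By (11), the components of weight below $s$ are now $O_*(\varepsilon^{1/2})$. The top component is $[v,e_1]+O_*(\varepsilon)$, for an observed $v\in\mathfrak h_{s-1}$ with $v=O_*(1)$.
3. Steer to $0\in\mathfrak h_{s-1}$. Here $r=O_*(\varepsilon^{1/(2s)})$, so now $\log Z=[v,e_1]+O_*(\varepsilon^{1/2})\in\mathfrak h_s$.
4. Steer to $\varepsilon v\in\mathfrak h_{s-1}$. This changes the top component by $O_*(\varepsilon)$.
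5. Couple synchronously until the Brownian increment equals $-1/\varepsilon$. By (11), this subtracts exactly $[v,e_1]$.
6. Steer to $0\in\mathfrak h_{s-1}$. This changes the top component by $O_*(\varepsilon)$.

The round ends at $e^{c'}$, with $c'\in\mathfrak h_s$ and $c'=O_*(\varepsilon^{1/2})$. Fix $a>0$, and then $\varepsilon$, so that $\mathbb E|c'|^a\le\frac12$ uniformly in $c$. For this $\varepsilon$, the duration of the round is $O_*(1)$.

**Iteration.** By scaling, assume $\|Z_0\|=1$. First steer to $0\in\mathfrak h_{s-1}$, reaching $e^{c_0}$ with $c_0=O_*(1)$. Then repeat the round, rescaled each time, and stop if some $c_k$ is zero.

We have $\mathbb E|c_k|^a\le C2^{-k}$, provided $a$ was chosen small enough. Given the past, round $k$ lasts $O_*(|c_k|^{2/s})$. For small $a'\in(0,1]$, Jensen's inequality shows that the $a'$-th moments of the durations decay geometrically.

So the total duration $\tau$ is $O_*(1)$, and $Z_\tau=1$ by continuity. We couple synchronously after $\tau$. By Lévy's characterisation, $W$ is a Brownian motion in the filtration of $B$. This proves $(\mathrm H_s)$ and the theorem. ∎
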